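\documentclass{amsart}

\usepackage{amssymb,amsmath,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{\lambda}

\numberwithin{equation}{section}

\begin{document}

\title{A formula for the mod $p$ cohomology of $BPU(p^2m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
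Let $p$ be an odd prime and let $n=p^2m$ with $p\nmid m$. We describe the mod $p$ cohomology ring of $BPU(n)$. This extends Fan's formula for $BPU(p)$ to the first case in which elementary abelian subgroups fail to detect cohomology. For $p\geq5$ the ring is a fibre product of the ring of translation invariant symmetric polynomials with a split square-zero extension of an explicit ring built from symplectic invariants. A second formula, which uses the cohomology of the additive group in degrees below $2p-2$, holds for every odd $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group and $p$ a prime. When the integral cohomology of $G$ has no $p$-torsion, the mod $p$ cohomology of $BG$ is a polynomial ring, by a theorem of Borel. The projective unitary groups $PU(n)=U(n)/S^1$ with $p\mid n$ do have $p$-torsion, and few of the corresponding rings are known.

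At the prime $2$, Kono and Mimura \cite{KM} and Toda \cite{Tod} treated $n\equiv2\bmod 4$, and Toda also treated $n=4$. For odd $p$ and $n=p$, Vavpeti\v c and Viruel \cite{VV} proved detection by elementary abelian subgroups, Kameko and Yagita \cite{KY} found the additive structure, and Vistoli \cite{Vis} described the integral ring. Fan \cite{Fan1} then obtained the mod $p$ ring. For odd $p$ with $p^2\mid n$, the literature known to us describes the ring in low degrees \cite{Gu1}, modulo torsion \cite{CG}, or in part modulo nilpotent elements \cite{Gu2}. Fan \cite{Fan2} showed that $BPU(p^2)$ has a class which vanishes on every elementary abelian subgroup, so the method of \cite{Fan1} does not carry over.

Here we determine the ring when $p$ is odd and divides $n$ exactly twice. We compute the cohomology after inverting each of two characteristic classes, and glue the answers by a Mayer--Vietoris sequence. The undetected classes come from the cokernel term of this sequence. They all have low filtration, and this is what allows us to recover the products.

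Put $k=\mathbb F_p$, and view $S_n=H^*(BU(n);k)=k[c_1,\dots,c_n]$ as the ring of symmetric polynomials in $t_1,\dots,t_n$. The additive group scheme $\Ga$ acts on it by $t_i\mapsto t_i+u$. Let $L_n$ be the ring of invariants. Let $I_n\subset L_n$ be the ideal consisting of the sums
\[
\pi_!(g)=\sum_{i=1}^n\frac{g^{(1\,i)}}{\prod_{j\neq i}(t_i-t_j)},
\]
where $g$ is a translation invariant polynomial that is symmetric in $t_2,\dots,t_n$.

Let $\Gamma_1\cong(\Zz/p)^2\subset PU(p)$ be generated by the cyclic shift and the diagonal matrix of $p$th roots of unity. Embed $\Gamma_r=\Gamma_1^r$ in $PU(p^r)$ by tensor product. We have $H^*(B\Gamma_r;k)=k[\xi_j,\eta_j]\otimes\Lambda[a_j,b_j]$, where $1\le j\le r$, $\xi_j=\beta a_j$ and $\eta_j=\beta b_j$. The following are invariant under $Sp_{2r}(k)$:
\begin{gather*}
\omega=\sum_ja_jb_j,\qquad \la_i=\sum_j(\xi_j^{p^i}b_j-\eta_j^{p^i}a_j),\qquad x_i=\sum_j(\xi_j^{p^i}\eta_j-\eta_j^{p^i}\xi_j),\\
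\phi_r(Z)=\prod_{v\in k\{\xi_j,\eta_j\}}(Z+v).
\end{gather*}
For $r=1$ write $y=\omega$ and $\phi_1=Z^{p^2}-hZ^p+x_1^{p-1}Z$. In this case the full ring of invariants is
\[Q=k[x_1,h]\{1,y,\la_0,\la_1\},\]
with $x_1y=-\la_0\la_1$ and $x_2=hx_1$ (see \cite[Proposition 2.4]{Fan1}). We give $Q$ a second grading $s$, called \emph{filtration}, with $s(x_1)=2$, $s(\la_0)=s(\la_1)=1$ and $s(h)=s(y)=0$.

\begin{thm}[Fan {\cite[Theorem 1.3]{Fan1}}]\label{thm:fan}
For every odd prime $p$,
\[
H^*(BPU(p);k)\cong\frac{L_p\otimes k[x_1]\otimes\Lambda[\la_0,\la_1]}{\langle I_px_1,\,I_p\la_0,\,I_p\la_1,\,c_1\la_0,\,c_1\la_1,\,c_1x_1+\la_0\la_1\rangle}.
\]
\end{thm}

The right side is the fibre product $L_p\times_{L_p/I_p}Q$. As a preliminary step we extend this to $l=pm$ with $p\nmid m$ in Theorem \ref{thm:pm}, which also shows that our $L_p$ and $I_p$ agree with those of \cite{Fan1}. That theorem gives an explicit surjection
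\[
\theta:L_l\to k[h',y',z_2',\dots,z_m']/(y'^2)
\]
with kernel $I_l$.

Now let $n=p^2m$ and $l=pm$. We define a ring $\BB$ and a $\BB$-module $N$. Take $r=2$, and write $\phi_2=Z^{p^4}-d_3Z^{p^3}+d_2Z^{p^2}-d_1Z^p+d_0Z$. Put
\[e=x_1^px_3-x_2^{p+1}+x_1^{p^2+1}.\]
Let $z=(z_2,\dots,z_m)$ be variables with $\deg z_j=2jp^4$, and put $M=H^*(B\Gamma_2;k)^{Sp_4(k)}[z]$. By the theorem of Carlisle and Kropholler \cite[Theorem 8.3.11]{Ben}, the polynomial part of $M$ is
\[
R=k[x_1,x_2,x_3,d_2,d_3,z]/(x_3^p-d_3x_2^p+d_2x_1^p-x_1e^{p-1}).
\]
Let $\mm=(x_1,x_2,x_3)$. The ring
\[
\bar R=\gr_\mm R=k[x_1,x_2,x_3,d_2,d_3,z]/(x_3^p-d_3x_2^p+d_2x_1^p)
\]
is a domain, so the $\mm$-adic order is a valuation. Each element of $M$ is uniquely a sum $\sum f_I\la_I$ over $I\subset\{0,1,2,3\}$, with $f_I\in R[e^{-1}]$. Its filtration is defined to be $\min_I(2\operatorname{ord}_\mm f_I+|I|)$. Let $\BB_2\subset M$ be the subring of elements of filtration $\geq0$. We shall see that $\BB_2$ is generated by
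\begin{equation}\label{eq:gens}
R,\quad\la_0,\dots,\la_3,\quad\mm^{p-1}\omega,\quad\mm^{p-1}\omega^2,\quad\chi,
\end{equation}
where
\[\chi=x_1^{-1}\bigl(d_3x_2^{p-1}\la_1\la_2-x_3^{p-1}(\la_1\la_3+x_2^{p-1}\la_0\la_2+x_2^p\omega)\bigr).\]

In $Q\otimes L_l$ we multiply the degrees of $L_l$ by $p^2$, and give $L_l$ filtration $0$. There is a ring homomorphism $\gamma:\BB_2\to Q\otimes L_l/I_l$ that sends $x_i$ and $\la_i$ to the classes of the same name in $Q$. After inverting $x_1$ it satisfies
\begin{equation}\label{eq:gamma}
\begin{gathered}
\gamma(\omega)=y+x_1^{1-p}y',\qquad\gamma(z_j)=z_j',\\
\gamma(d_3)=h^{p^2}+h',\qquad\gamma(d_2)=x_1^{p^3-p^2}+h^ph'.
\end{gathered}
\end{equation}
Using $1\otimes\theta$ and $\gamma$, define
\[
\BB=(Q\otimes L_l)\times_{Q\otimes L_l/I_l}\BB_2 .
\]

Next let $\HH=\bar R[(x_1x_2)^{-1}]/(\bar R[x_1^{-1}]+\bar R[x_2^{-1}])$. It is free over $k[d_2,d_3,z]$ on the fractions $x_3^c/x_1^ax_2^b$ with $a,b\geq1$ and $0\le c<p$. Put $\bar\Theta=x_1\la_2\la_3+x_2\la_3\la_1+x_3\la_1\la_2$. Define $N$ to be the part of filtration $\geq0$ in
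\[
\Bigl(\HH\otimes_{\bar R}\frac{\bar R\otimes\Lambda[\la_0,\la_1,\la_2,\la_3]}{\langle\bar\Theta,\ \la_1\la_2\la_3\rangle}\Bigr)[-1].
\]
Here $s(x_i)=2$ and $s(\la_i)=1$, and $[-1]$ raises both degree and filtration by one. The module $N$ is killed by $\mm^{p-1}$. The ring $\BB$ acts on it through $\BB_2$: the ring $R$ and the $\la_i$ act by multiplication, and the other generators in \eqref{eq:gens} act by zero.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $p$ be an odd prime, let $n=p^2m$ with $p\nmid m$, and put $H=H^*(BPU(n);k)$.
\begin{enumerate}[(1)]
\item Pullback to $BU(n)$ maps $H$ onto $L_n$, and maps an ideal of $H$ isomorphically onto $I_n$. Calling this ideal $I_n$ as well, we have a square-zero extension
\[0\to N\to H/I_n\to\BB\to0.\]
\item If $p\geq5$, this extension splits, and there is an isomorphism of graded rings
\[
H^*(BPU(n);k)\cong L_n\times_{L_n/I_n}(\BB\ltimes N).
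\]
\end{enumerate}
\end{thm}

The map $\BB\ltimes N\to L_n/I_n$ is the projection onto $\gr^0\BB\ltimes N^0$, followed by an isomorphism that is constructed algebraically in Section \ref{sec:split}.

We deduce Theorem \ref{thm:main} from a formula which also gives the ring for $p=3$. Let $E_n=H^*(\Ga;S_n)$, and let $E_n^<$ be its quotient by the ideal $H^{\geq2p-2}(\Ga;S_n)$.

\begin{thm}\label{thm:square}
Let $p$ be an odd prime and let $n=p^2m$ with $p\nmid m$. There is an isomorphism of graded rings
\[
H^*(BPU(n);k)\cong E_n^<\times_{\BB/F^{2p-2}\BB}\BB .
\]
\end{thm}

Both maps in this fibre product are defined algebraically; see Remark \ref{rem:alg}. The ring $E_n$ is the $E_2$-term of a spectral sequence for $BPU(n)$. We show that this spectral sequence collapses, but that $H$ is not isomorphic to $E_n$ as a ring (Corollary \ref{cor:noniso}).

\begin{rem}
The proof shows that the classes which vanish on the maximal torus and on the subgroups $A_1,A_2$ of Section \ref{sec:prelim} form exactly the part of $N$ of positive filtration. This part begins with $\la_0\la_1x_3/x_1x_2$, in degree $2p^3-2p^2+3$. For $m=1$ that is the degree of the undetected class of \cite{Fan2}, which is therefore the first one.
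\end{rem}

\begin{rem}
We obtain no formula when $p^3\mid n$, and we do not decide whether the extension in Theorem \ref{thm:main} splits for $p=3$. As in Theorem \ref{thm:fan}, the ring $L_n$ is an input; we do not present it by generators and relations.
\end{rem}

\begin{nota}
From now on $p$ is odd and cohomology has coefficients in $k$. Filtrations $F^s$ are decreasing. The \emph{symbol} of an element is its leading term in the associated graded object. We write $\Lambda=\Lambda[\la_0,\dots,\la_3]$ and
\[P=Q[x_1^{-1}]=k[x_1^{\pm1},x_2]\otimes\Lambda[\la_0,\la_1],\]
so that $Q=P^{\geq0}$. A superscript such as $\geq0$ always refers to filtration.
\end{nota}

\section{Preliminary results for $BPU(n)$}\label{sec:prelim}

For a sequence $\bn=(n_1,n_2,\dots)$ with sum $n$, let $U(\bn)=\prod U(n_i)$, with standard representations $V_i$, and let $PU(\bn)=U(\bn)/S^1$. Put
\[
H_\bn=H^*(BPU(\bn)),\quad S_\bn=H^*(BU(\bn)),\quad E_\bn=H^*(\Ga;S_\bn),\quad L_\bn=E_\bn^0 .
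\]
We write $\pi_!$ for all the Gysin maps that forget part of a flag. Thus $I_n=\pi_!L_{(1,n-1)}$. The ring $E_\bn$ is bigraded by the cohomological degree $s$ and the \emph{weight} $w$, where $t_i$ and $u$ have weight $1$. The total degree is $s+2w$.

Write $g(t+u)=\sum_j\partial_j(g)u^j$ and $\nabla_i=\partial_{p^i}$. A graded $\Ga$-module $Y$, always assumed bounded below, is a graded module over $k[\nabla_0,\nabla_1,\dots]/(\nabla_i^p)$. The standard resolution computes its cohomology by the complex
\begin{gather*}
C(Y)=Y\otimes k[x_1,x_2,\dots]\otimes\Lambda[\la_0,\la_1,\dots],\\
d=\sum_{i\geq0}\bigl(\nabla_i\la_i+\nabla_i^{p-1}x_{i+1}\,\partial/\partial\la_i\bigr).
\end{gather*}
Here $\la_i$ and $x_i$ have bidegrees $(1,p^i)$ and $(2,p^i)$.

The simplicial space $BU(\bn)\times(BS^1)^\bullet$ has realization $BPU(\bn)$. It gives the natural multiplicative spectral sequence used in \cite{Tod},
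\begin{equation}\label{eq:ss}
E_\bn\Longrightarrow H_\bn ,
\end{equation}
whose edge map is pullback to $BU(\bn)$. The map $BPU(\bn)\to K(\Zz,3)$ gives classes $\la_0$, $\la_{i+1}=\mathcal P^{p^i}\la_i$ and $x_i=\beta\la_i$ in $H_\bn$. Their images in $E_\bn$ are the classes of the same name in $C(S_\bn)$, up to nonzero scalars that will play no role. For $p\mid n$, the class $c_1$ lifts to $H_n^2$, as the reduction of the $\Zz/n$-valued obstruction to an $SU(n)$-structure. We fix the sign of $\la_0$ so that $\beta c_1=(n/p)\la_0$.

In $C(S_\bn)$ we have $2w-ps\geq2-p$, and multiplication by $x_1$ preserves $2w-ps$. Hence \eqref{eq:ss} still converges after inverting $x_1$, and the filtration is bounded above in each degree.

\begin{lem}\label{lem:weight}
In \eqref{eq:ss}, $d_r=0$ for $2\le r<2p-1$. The ring $H_\bn$ has a $\Zz/(p-1)$-grading that lifts the weight and is natural for homomorphisms defined over $\Qq$. This grading identifies the ring $H_\bn/F^{2p-2}$ with $\gr H_\bn/\gr^{\geq2p-2}H_\bn$.
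\end{lem}

\begin{proof}
We use Galois symmetry, as in \cite{Sul}. The simplicial space comes from the nerves of the groups $\prod GL_{n_i}\times\mathbb G_m^\bullet$, which are defined over $\Qq$. By comparison with \'etale cohomology, the Galois group of $\Qq$ acts on \eqref{eq:ss} by ring automorphisms. Choose an element that acts on $H^2(BS^1)$ by a generator $\ell$ of $k^\times$. It acts on $E_\bn^{s,w}$ by $\ell^w$. Since $d_r$ lowers the weight by $(r-1)/2$, the first claim follows.

The generalized eigenspaces give the grading. For a fixed degree and eigenvalue, the filtration can jump only at one residue class of $s$ modulo $2p-2$. This gives the last claim.
\end{proof}

The next reduction follows Toda's method \cite{Tod}; see also \cite{KS}.

\begin{lem}\label{lem:toda}
Let $q=p^r$ be the largest power of $p$ that divides all $n_i$. For a $\Ga$-equivariant $S_\bn$-module $Y$, put $Y^\circ=\bigcap_{i\geq r}\ker\nabla_i$. Then $Y\mapsto Y^\circ$ is exact, and the inclusion
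\[
Y^\circ\otimes k[x_1,\dots,x_r]\otimes\Lambda[\la_0,\dots,\la_{r-1}]\subset C(Y)
\]
is a quasi-isomorphism. For $\bn=(n)$ we have $I_n=(\nabla_0\cdots\nabla_{r-1})^{p-1}S_n^\circ$.
\end{lem}

\begin{proof}
Choose $i$ with $pq\nmid n_i$, and write $c_j=c_j(V_i)$. The ideal $\mathfrak a=(c_1,\dots,c_{q-1})$ is invariant. Modulo $\mathfrak a$ the action is $c_q\mapsto c_q+(n_i/q)u^q$. So each $\mathfrak a^jY/\mathfrak a^{j+1}Y$ is an equivariant module over $k[c_q]\cong k[\Ga/\alpha_q]$, where $\alpha_q$ is the Frobenius kernel. Such a module is induced from $\alpha_q$, hence is cofree over the algebra generated by the $\nabla_j$ with $j\geq r$. The $\mathfrak a$-adic filtration is finite in each weight, so $Y$ has no higher cohomology over this algebra. The first two claims follow.

The map $\pi_!:S_{(1,n-1)}\to S_n$ is a surjection of equivariant $S_n$-modules, so it stays surjective after applying $(-)^\circ$. Also $S_{(1,n-1)}=k[t_1]\otimes L_{(1,n-1)}$. Hence $(\nabla_0\cdots\nabla_{r-1})^{p-1}S_{(1,n-1)}^\circ=L_{(1,n-1)}$, and we apply $\pi_!$.
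\end{proof}

If $r=0$, the lemma gives $E_\bn=L_\bn$. If $r=1$, it shows that $E_\bn\to E_\bn[x_1^{-1}]^{\geq0}$ is onto, and is bijective in positive filtration. For $\bn=(n)$ the kernel of this map is $I_n$.

We shall use the following theorem of Troesch \cite{Tro}. Let $W$ be a free $k[\nabla]/(\nabla^p)$-module with basis $w_1,\dots,w_j$, and let $\nabla$ act on $\operatorname{Sym}W$ as a derivation. Then $\operatorname{Sym}W$ is the direct sum of $k[w_1^p,\dots,w_j^p]$ and a free module.

\begin{lem}\label{lem:tate}
Let $q=p^r$ divide all $n_i$, where either $r=1$, or $r=2$ and $\bn=(n)$. As a $k[\nabla_{r-1}]/(\nabla_{r-1}^p)$-module, $S_\bn$ is the direct sum of the trivial module $k[c_{qj}(V_i)^q]_{i,j}$ and a free module. Setting the variables equal in blocks of length $q$ identifies its Tate cohomology in each degree, $\Ga$-equivariantly, with the ring of $q^2$th powers in $S_{\bn/q}$.
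\end{lem}

\begin{proof}
For $r=1$, the Chern classes span a free module with basis the $c_{pj}(V_i)$, and Troesch's theorem applies.

For $r=2$, write $\prod(X+t_i)=\sum f_iX^i$, and let $i_0,i_1$ be the two lowest base $p$ digits of $i$. Then $\nabla_0f_i=(i_0+1)f_{i+1}$ and $\nabla_1f_i=(i_1+1)f_{i+p}$. Give $f_i$ the auxiliary degree $i_0$. By the Leibniz rule, $\nabla_1$ is the sum of the derivation $\delta:f_i\mapsto(i_1+1)f_{i+p}$ and an operator that raises the auxiliary degree by $p$. Since $\nabla_1(g^p)=(\nabla_0g)^p$, the subring $S'=k[f_i^p:i_1=0,\ i<n]$ is stable under $\nabla_1$. By Troesch's theorem $S_n/S'$ is free for $\delta$, hence also for $\nabla_1$. On $S'$ the operator $\nabla_1$ is the derivation $f_i^p\mapsto(i_0+1)f_{i+1}^p$. A second application of the theorem gives the decomposition.

Finally, the substitution is equivariant and sends $c_{qj}$ to $c_j^q$. The operator $\nabla_{r-1}$ vanishes on its image. This gives the last claim.
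\end{proof}

Let $q=p^r$ and $\bn=q\bl$, and let $l=n/q$. Writing $\Cc^n=\Cc^q\otimes\Cc^l$, we obtain the subgroup
\[A_r=\Gamma_r\times T_l\subset PU(\bn),\]
where $T_l$ is the maximal torus of $PU(l)$. The class $\la_0$ is additive under tensor products and vanishes on $T_l$. On $\Gamma_1$ it equals $\beta(a_1b_1)$ for a suitable basis \cite[proof of Lemma 3.2]{Fan1}. So $\la_i$ and $x_i$ restrict to the forms of the same name in the introduction.

For a translation invariant polynomial $g$ in $l$ variables, put
\[g^\phi=g(\phi_r(t_1),\dots,\phi_r(t_l))\in H^*(BA_r).\]
Its restriction to $T_l$ is $g^{q^2}$. For $p\nmid m$ we have $L_m=k[g_2,\dots,g_m]$, where $g_j$ is the $j$th elementary symmetric polynomial in the $t_i-c_1/m$. When $l=m$ we put $z_j=g_j^\phi$.

\begin{lem}\label{lem:chern}
\begin{enumerate}[(a)]
\item If $l_1=1$, then the coefficients of $\phi_r$, and all $g^\phi$ with $g\in L_\bl$, are restrictions of polynomials in the Chern classes of the $V_1^*\otimes V_j$.
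\item Consider the Gysin map that merges a part $q$ of $\bn$ with the next part. If $v\in H_\bn$ restricts to $g^\phi$ on $A_r$, then $\pi_!v$ restricts to $\pm(\pi_!g)^\phi$.
\item If $l=m$ is prime to $p$, then the coefficients of $\phi_r$ and the $z_j$ extend to $H_n$.
\end{enumerate}
\end{lem}

\begin{proof}
On $A_r$, the Chern polynomial of $V_1^*\otimes V_1$ is $\phi_r(Z)$. That of $V_1^*\otimes V_j$ is $\prod_i(\phi_r(Z)+\phi_r(t_i-t_1))$, with $i$ in the $j$th block. Expand the Chern polynomial of $V_1^*\otimes V_j$ in powers of that of $V_1^*\otimes V_1$, by repeated division. The coefficients restrict to the elementary symmetric polynomials in the $\phi_r(t_i-t_1)$. This proves (a).

The fixed points of $A_r$ on the Grassmannian, and those of its $p$-torsion subgroup, are the subspaces $\Cc^q\otimes\Cc e_i$. The Euler class at such a point is $\prod_{j\ne i}\phi_r(t_j-t_i)$, which is not a zero divisor. The localization formula gives (b).

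For (c), take the class on $PU(q,n-q)$ given by (a), and apply $m^{-1}$ times the transfer to $PU(n)$. By the localization formula, the transfer restricts to a sum of $m$ equal terms.
\end{proof}

We end this section with the structure of $M$. Expanding $\la_i\la_j\omega=-\frac12x_{j-i}^{p^i}\omega^2$ for $i<j$ in a Pfaffian gives
\begin{equation}\label{eq:pf}
\la_0\la_1\la_2\la_3=\tfrac12e\,\omega^2,\qquad
e\,\omega=-\bar\Theta-\la_0(x_1^p\la_3-x_2^p\la_2+x_1^{p^2}\la_1).
\end{equation}
Up to sign, $e$ is the Moore determinant, that is, the product of all nonzero linear forms in $\xi_j,\eta_j$ taken up to scalars \cite[Proposition 8.3.3]{Ben}. The symbols of $e$ and $\omega$ are
\[\bar e=x_1^px_3-x_2^{p+1},\qquad\bar\omega=-\bar\Theta/\bar e .\]
In particular $s(\omega)=2-2p$.

The equations $\phi_2(\xi_j)=\phi_2(\eta_j)=0$ give $x_4=d_3x_3-d_2x_2+d_1x_1$. For degree reasons $d_1\in\mm$. Thus in $\bar R$ we have
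\begin{equation}\label{eq:cramer}
x_4=d_3x_3-d_2x_2,\qquad x_3^p=d_3x_2^p-d_2x_1^p .
\end{equation}
Put $P^+=P[x_3,d_3,z]=R[x_1^{-1}]\otimes\Lambda[\la_0,\la_1]$.

\begin{lem}\label{lem:M}
The $P^+$-module $M[x_1^{-1}]$ is free on $1,\la_2,\la_3,\omega$. The symbols of these elements form a basis of $\gr M[x_1^{-1}]$ over $\gr P^+$.
\end{lem}

\begin{proof}
We check this along the reflecting hyperplanes, as in \cite{HS}. Express the sixteen forms $\la_I$ in the monomial basis of $\Lambda[a_1,b_1,a_2,b_2]$. The determinant is $\pm e^8$. By \eqref{eq:pf}, the sixteen products of $1,\la_0,\la_1,\la_0\la_1$ with $1,\la_2,\la_3,\omega$ have determinant $\pm x_1^4e^4$.

Localize at the prime $(\xi_2)$, where $x_1$ is a unit. Suppose that a form is fixed by the transvection $\eta_2\mapsto\eta_2+\xi_2$, $b_2\mapsto b_2+a_2$. Then it lies in the lattice with basis $\Lambda[a_1,b_1]\otimes\{1,a_2,\xi_2b_2,a_2b_2\}$. This lattice has determinant $\xi_2^4$, so our sixteen products are a basis of it.

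The coordinates of an invariant form with respect to these products are therefore invariant rational functions with no pole on $\xi_2=0$. Since $Sp_4(k)$ is transitive on hyperplanes, they have no pole on $e=0$. So they lie in $R[x_1^{-1}]$. The last claim holds because $1,\la_2,\la_3,\bar\omega$ are linearly independent over $\gr P^+$.
\end{proof}

\section{The case $n=pm$}

Let $\bn=p\bl$. Take the Lyndon--Hochschild--Serre spectral sequence of $\alpha_p\subset\Ga$ \cite[I.6.6]{Jan}, and invert $x_1$. By Lemma \ref{lem:tate} it takes the form
\begin{equation}\label{eq:lhs}
P\otimes E_\bl\Longrightarrow E_\bn[x_1^{-1}],
\end{equation}
where weights in $E_\bl$ are multiplied by $p^2$. Indeed, $\nabla_1$ acts trivially on $p^2$th powers and contributes $\la_1$ and $x_2$, while $\nabla_{i+2}$ acts as $\nabla_i$ does on $S_\bl$.

This spectral sequence is multiplicative and natural in $\bn$. It is finite in each bidegree, because $2w-ps$ is positive on all generators other than $x_1$ and $\la_0$. We reserve the words \emph{leading term} for its filtration. Up to scalars, the classes $\la_i,x_i$ of $E_\bl$ are the leading terms of $\la_{i+2},x_{i+2}$. An element of $L_\bn$ whose restriction to $T_l$ is $g^{p^2}\neq0$ has leading term $g\in L_\bl$.

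\begin{prop}\label{prop:levi}
Suppose that $l_1=1$, or that $\bl=(m)$ with $p\nmid m$. Then \eqref{eq:ss} and \eqref{eq:lhs} collapse. Restriction to $A_1$ gives a filtered isomorphism $H_\bn[x_1^{-1}]\cong P\otimes L_\bl$, where $a\otimes g$ stands for $a\,g^\phi$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:toda}, $E_\bl=L_\bl$, and this is a polynomial ring. Lift its generators $g$ to classes in $H_\bn$ that restrict to $g^\phi$, using Lemma \ref{lem:chern}. We obtain a ring map $P\otimes L_\bl\to H_\bn[x_1^{-1}]$ whose symbols have all of $P\otimes E_\bl$ as leading terms. So \eqref{eq:lhs} collapses, \eqref{eq:ss} collapses after inverting $x_1$, and the map is a filtered isomorphism.

Its composite with restriction to $A_1$ is injective, because the $g^\phi$ are algebraically independent over $H^*(B\Gamma_1)$. Finally $E_\bn^{>0}$ injects into $E_\bn[x_1^{-1}]$, so \eqref{eq:ss} itself collapses.
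\end{proof}

Let $n=pm$ with $p\nmid m$, and index the variables as $t_{ij}$, with $1\le i\le m$ and $j\in k$. Define $\theta:L_n\to k[\eta,t_1,\dots,t_m,y]/(y^2)$ by the substitution
\[
t_{ij}\mapsto t_i+j\eta+\delta_{j0}\,y .
\]
In the target we write $h=\eta^{p^2-p}$ and $z_j=g_j(t_1^{p^2}-ht_1^p,\dots,t_m^{p^2}-ht_m^p)$. These are the values at $\xi_1=0$, $\eta_1=\eta$ of the classes $h,z_j\in H^*(BA_1)$.

\begin{thm}\label{thm:pm}
The map $\theta$ induces $L_n/I_n\cong k[h,y,z]/(y^2)$. We have $E_n/I_n=Q[z]$, and
\[H_n\cong E_n\cong L_n\times_{L_n/I_n}Q[z].\]
The two projections of $H_n$ are pullback to $BU(n)$ and restriction to $A_1$. The map $Q[z]\to L_n/I_n$ kills $x_1,\la_0,\la_1$.
\end{thm}

\begin{proof}
Lemma \ref{lem:toda} and Proposition \ref{prop:levi} give $E_n/I_n=P[z]^{\geq0}=Q[z]$. This yields the fibre product for $E_n$. The two projections map $H_n$ to the same fibre product, and do so bijectively on associated graded rings.

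It remains to show that $\theta$ is the quotient map $L_n\to Q[z]^0$. That map kills $I_n$. It sends the classes of Lemma \ref{lem:chern}(c) to $h$ and $z_j$. It sends $c_1$ to $my$, because $\beta c_1=m\la_0$. These elements generate $L_n$ modulo $I_n$, so it suffices to evaluate $\theta$ on them. Clearly $\theta(c_1)=my$.

Let $\sigma$ be the permutation $(i,j)\mapsto(i,j+1)$. It moves the point $(t_i+j\eta)$ by a translation. Let $F$ be a translation invariant rational function that is regular at this point. Then
\[\theta\Bigl(\sum_{a\in k}\sigma^aF\Bigr)=pF+y\sum_{i,j}\partial F/\partial t_{ij}=0 .\]
Every element of $I_n$ is a sum of such orbit sums, so $\theta(I_n)=0$.

A transfer from $PU(p,n-p)$ is a sum over subsets of $p$ variables. By the same calculation, only the $m$ subsets fixed by $\sigma$ contribute. For these subsets the Chern polynomials are products of factors $\prod_{j,j'}(Z+t_{i'j'}-t_{ij})$. Logarithmic differentiation shows that such a factor has no $y$-term under $\theta$. So $\theta$ of the transferred class is its restriction to $A_1$ evaluated at $\xi_1=0$, as required.
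\end{proof}

\section{Proof of Theorem \ref{thm:square}}

From here on $n=p^2m$ and $l=pm$, and we write $H=H_n$ and $E=E_n$. The generators of $E_l$ and $H_l$ carry primes. Choose classes $d_2,d_3,z_j\in H$ by Lemma \ref{lem:chern}(c), and use the same letters for their images in $L_n$.

Let $\rho_1$ and $\rho_2$ be the restrictions to $A_1$ and $A_2$. By Proposition \ref{prop:levi}, $\rho_1$ is a filtered map $H[x_1^{-1}]\to P\otimes L_{(1,l-1)}$. The symmetric group on $l$ letters normalizes $A_1$, so the image lies in $P\otimes L_l$.

\begin{prop}\label{prop:chart1}
The spectral sequence \eqref{eq:ss} collapses after inverting $x_1$. The map $(\rho_1,\rho_2)$ is a filtered isomorphism
\[
H[x_1^{-1}]\cong(P\otimes L_l)\times_{P\otimes L_l/I_l}M[x_1^{-1}],
\]
where the map $\gamma$ on $M[x_1^{-1}]$ is filtered and is given by \eqref{eq:gamma}.
\end{prop}

\begin{proof}
\emph{Step 1: \eqref{eq:lhs} collapses.} By Theorem \ref{thm:pm},
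\[E_l=I_l\oplus k[x_1',h',z']\{1,\la_0',\la_1',y'\}.\]
The annihilator of $x_1'$ in $P\otimes E_l$ is $P\otimes I_l$. Hence:
\begin{itemize}
\item[$(*)$] an element of $P\otimes E_l$ is zero if it is killed by $x_1'$ and by restriction to $PU(p,n-p)$.
\end{itemize}

Let $g$ run through a homogeneous basis of $I_l$. Lemma \ref{lem:chern}(a),(b) gives classes $\langle g\rangle\in\pi_!H_{(p,n-p)}$ with $\rho_1\langle g\rangle=g$. Their symbols have leading terms $g$. Since $e$ vanishes on $A_1$, Proposition \ref{prop:levi} and the projection formula give $e\langle g\rangle=0$ in $H[x_1^{-1}]$.

Restrict to the subgroup $\mu_p\times T_m\subset T_l\cap A_2$. There $\phi_2=(Z^p-\eta^{p-1}Z)^{p^3}$. So the leading terms of $d_3$ and $z_j$ are congruent to $h'$ and $z_j'$ modulo $(I_l,y')$. They may therefore replace $h'$ and $z'$ in the decomposition of $E_l$.

Thus $P\otimes E_l$ is generated by $y'$ and permanent cycles. Suppose that the differentials before $d_r$ vanish. From $x_1'y'=-\la_0'\la_1'$ we get $x_1'd_ry'=0$. By Proposition \ref{prop:levi}, $d_ry'$ restricts to zero on $PU(p,n-p)$. So $d_ry'=0$ by $(*)$.

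\emph{Step 2: \eqref{eq:ss} collapses after inverting $x_1$.} Choose $\tilde y\in E[x_1^{-1}]$ with leading term $y'$. Let $\bar J$ be the $P$-span of the symbols of the $\langle g\rangle$. By Step 1,
\begin{equation}\label{eq:basis}
E[x_1^{-1}]=\bar J\oplus P^+\{1,\la_2,\la_3,\tilde y\}.
\end{equation}
Modulo $\bar J$ we have
\begin{equation}\label{eq:rel}
\la_2\la_3=f\tilde y+f_0+f_2\la_2+f_3\la_3\qquad(f,f_i\in P^+),
\end{equation}
where the leading term of $f$ is a nonzero multiple of $x_1'$. Everything here except $\tilde y$ is a permanent cycle of \eqref{eq:ss}. Inductively $f\,d_r\tilde y=0$, and $d_r\tilde y$ restricts to zero on $PU(p,n-p)$. Applying $(*)$ to its leading term gives $d_r\tilde y=0$.

\emph{Step 3: the image.} Lift $\tilde y$ to $F^0H[x_1^{-1}]$, and let $J$ be the $P$-span of the $\langle g\rangle$. Then \eqref{eq:basis} and \eqref{eq:rel} lift to $H[x_1^{-1}]$, compatibly with filtrations. The map $\rho_1$ sends $J$ isomorphically onto $P\otimes I_l$. Also $\rho_2J=0$, since $e$ is not a zero divisor on $A_2$.

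The symbol of $f$ is not a zero divisor in $\gr P^+$, and
\[\rho_2\tilde y=f^{-1}(\la_2\la_3-f_0-f_2\la_2-f_3\la_3).\]
This element belongs both to $\operatorname{Frac}(R)\otimes\Lambda$ and to $H^*(BA_2)[x_1^{-1}]$. It therefore lies in $M[x_1^{-1}]$, because $H^*(BA_2)$ is free over $H^*(B\Gamma_2)[z]$ with $1$ in a basis. It has filtration $0$, and its symbol is independent of $1,\la_2,\la_3$ over $\gr P^+$.

So $\rho_2$ induces an injection $E[x_1^{-1}]/\bar J\to\gr M[x_1^{-1}]$. Both $\tilde y$ and $x_1^{p-1}\bar\omega$ have bidegree $(0,p^2)$. By Lemma \ref{lem:M}, source and target have the same finite dimension in each bidegree. Hence $\rho_2$ is a filtered isomorphism $H[x_1^{-1}]/J\cong M[x_1^{-1}]$. We obtain the fibre product, with $\gamma$ the map induced by $\rho_1$.

\emph{Step 4: the map $\gamma$.} Both $A_1$ and $A_2$ lie in $\Gamma_1\times PU(l)$. A class $v\in H$ thus has an image in $H^*(B\Gamma_1)\otimes H_l$, and so in $H^*(B\Gamma_1)\otimes L_l/I_l$. Theorem \ref{thm:pm} computes this image in two ways.

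The first is to apply $\theta$ to the restriction of $v$ to $A_1$. The polynomial $\phi_1$ is additive, and $\phi_1(y')=x_1^{p-1}y'$ because $y'^2=0$. So the result is $\phi^*(1\otimes\theta)\rho_1v$. Here $\phi^*$ is the injective $P$-algebra map that substitutes $\phi_1(t_i)$, $\phi_1(\eta')$, $x_1^{p-1}y'$ for $t_i$, $\eta'$, $y'$.

The second is to set $x_1',\la_0',\la_1'$ equal to zero in $\rho_2v\in H^*(B\Gamma_1)\otimes Q'[z']$. This sends $x_i$ and $\la_i$ to the corresponding classes of $Q$, and sends $\omega$ to $y+y'$. It sends $\phi_2(Z)$ to
\[\phi_1(Z)^{p^2}-\phi^*(h')\,\phi_1(Z)^p,\]
and hence $z_j$ to $\phi^*(z_j')$. Comparing the two computations gives \eqref{eq:gamma}.
\end{proof}

\begin{prop}\label{prop:chart2}
The ring $E[\bar e^{-1}]$ injects into $E[(x_1\bar e)^{-1}]$, with image $\bar R[\bar e^{-1}]\otimes\Lambda$.
\end{prop}

\begin{proof}
The linear system \eqref{eq:cramer} for $d_2,d_3$ has determinant $\pm\bar e$. So $\bar R[\bar e^{-1}]=k[x_1,\dots,x_4,z][\bar e^{-1}]$. We must show that the natural map
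\[
\Pi=k[x_1,\dots,x_4,z][\bar e^{-1}]\otimes\Lambda\longrightarrow E[\bar e^{-1}]
\]
is bijective. By Proposition \ref{prop:chart1} it is so after inverting $x_1$.

Consider the complex $\bar C=(C(S_n)/x_1)[x_2^{-1}]$. Inverting $x_2$ here is the same as inverting $\bar e$. The complex is finite dimensional in each bidegree, as one sees from the quantity $2w-p^2s$. Regard it as a double complex whose first differential is the part of $d$ that involves $\nabla_1$. By Lemma \ref{lem:tate}, taking cohomology for the first differential replaces $S_n$ by the ring of $p^4$th powers in $S_m$. On this ring $\nabla_0,\dots,\nabla_3$ act trivially. Since $E_m=L_m$, the next page is
\[
k[x_2^{\pm1},x_3,x_4]\otimes\Lambda\otimes k[g_2^{p^4},\dots,g_m^{p^4}].
\]
The cocycle $z_j$ represents $g_j^{p^4}$. Thus the spectral sequence collapses, and $\Pi/x_1\to H^*(\bar C)$ is bijective.

In particular $E[\bar e^{-1}]\to H^*(\bar C)$ is onto. By the long exact sequence, $x_1$ is injective on $E[\bar e^{-1}]$ and $E[\bar e^{-1}]/x_1\cong\Pi/x_1$. So $\Pi\to E[\bar e^{-1}]$ is injective, and $x_1$ acts on its cokernel both injectively and locally nilpotently. The cokernel is therefore zero.
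\end{proof}

We now glue, using the \v Cech description of Tate cohomology (compare \cite{Gre}). For an equivariant $S_n$-module $Y$, let $\hat E(Y)$ be the cohomology of the total complex of
\[
C(Y)[x_1^{-1}]\oplus C(Y)[x_2^{-1}]\longrightarrow C(Y)[(x_1x_2)^{-1}].
\]
A class in $E^s$ gives a morphism $Y\to Y[s]$ in the derived category of $\Ga$-modules, so $\hat E(Y)$ is naturally an $E$-module. Write $\hat E=\hat E(S_n)$.

We may replace $C(S_n)$ by the subcomplex of Lemma \ref{lem:toda}. The cone of its map to the total complex is then quasi-isomorphic to
\[\bigl(S_n^\circ\otimes\Lambda[\la_0,\la_1]\otimes(x_1x_2)^{-1}k[x_1^{-1},x_2^{-1}]\bigr)[-1].\]
This lies in filtration $\le-1$, and the connecting map on its top term is $\pm(\nabla_0\nabla_1)^{p-1}$. Hence $\hat E^{\geq0}=E/I_n$.

Let $U\subset\operatorname{Spec}k[x_1,x_2,x_3]$ be the complement of $x_1=x_2=0$. It is also covered by the two open sets $x_1\ne0$ and $\bar e\neq0$. For a module $Y$, write $H^i(U;Y)$ for the cohomology of the associated sheaf. The definition of $\hat E$ gives an exact sequence of $E$-modules
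\begin{equation}\label{eq:mv}
0\to H^1(U;E)[-1]\to\hat E\to H^0(U;E)\to0 .
\end{equation}

Put $\kappa=\la_1\la_2\la_3/\bar e$, so that $\la_i\bar\omega=-x_i\kappa$ for $i=1,2,3$. Put
\[
\epsilon_1=\la_2\la_3,\qquad\epsilon_2=\la_3\la_1-x_2^p\bar\omega,\qquad\epsilon_3=\la_1\la_2+x_1^p\bar\omega .
\]
Since $x_1,x_2$ is a regular sequence in $\bar R$, the relations among $\epsilon_1,\epsilon_2,\epsilon_3,\bar\omega$ are generated by $\sum x_i\epsilon_i=0$. Let $\QQ$ be the $\bar R$-span of the $\epsilon_i$, and let
\[
\MM=\Lambda[\la_0]\otimes\bigl(\bar R\{1,\la_1,\la_2,\la_3,\bar\omega,\kappa\}\oplus\QQ\bigr)\subset\bar R[\bar e^{-1}]\otimes\Lambda .
\]
By Propositions \ref{prop:chart1} and \ref{prop:chart2}, $\MM[x_1^{-1}]=E[x_1^{-1}]/\bar J$ and $\MM[\bar e^{-1}]=E[\bar e^{-1}]$. Moreover $\bar e\bar J=0$. Therefore
\begin{equation}\label{eq:HU}
\begin{gathered}
H^1(U;E)=H^1(U;\MM),\\
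H^0(U;E)=(P\otimes L_l)\times_{P\otimes L_l/I_l}H^0(U;\MM).
\end{gathered}
\end{equation}
Write $\NN=H^1(U;\MM)[-1]$.

\begin{lem}\label{lem:N}
We have $\NN^{\geq0}=N$, with $\mm^{p-1}\bar\omega$ and $\mm^{p-1}\la_0\kappa$ acting by zero, and $\NN^{\geq2p-2}=0$. Moreover $H^0(U;\MM)=\MM+\bar R\{\chi_0,\la_0\chi_0\}$, where
\[
\chi_0=\frac{x_3^{p-1}\epsilon_2+d_3x_2^{p-1}\epsilon_3}{x_1}=\frac{d_2x_1^{p-1}\epsilon_3-x_3^{p-1}\epsilon_1}{x_2}
\]
has filtration $2p-2$.
\end{lem}

\begin{proof}
We have $H^0(U;\bar R)=\bar R$ and $H^1(U;\bar R)=\HH$. The highest filtration in $\HH$ is $2p-6$. It is attained on $k[d_2,d_3,z]\,\sigma$, where $\sigma=x_3^{p-1}/x_1x_2$, and this submodule is also the annihilator of $\mm$.

The sequence $0\to\bar R\to\bar R^3\to\QQ\to0$ now gives
\[H^1(U;\QQ)=\HH\{\epsilon_1,\epsilon_2,\epsilon_3\}/\HH\textstyle\sum x_i\epsilon_i .\]
It also shows that $H^0(U;\QQ)/\QQ$ is generated by any section with boundary $\pm\sigma$. The element $\chi_0$ is such a section.

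The summands of $\NN$ that come from $\bar\omega$, $\kappa$, $\la_0\bar\omega$ and $\la_0\kappa$ lie in negative filtration. The remaining summands give $N$. Multiplication by $\mm^{p-1}\bar\omega$ or $\mm^{p-1}\la_0\kappa$ maps $N$ into the first four summands without lowering filtration, so it is zero.

The only possible elements of filtration $\geq2p-2$ are multiples of the $\la_0\epsilon_i\sigma$. But $\epsilon_i\sigma=0$. To see this for $i=1,2,3$, multiply $\sum x_j\epsilon_j=0$ by $x_3^{p-1}/x_1^2x_2$, $x_3^{p-1}/x_1x_2^2$ and $x_3^{p-2}/x_1x_2$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:square}]
By \eqref{eq:mv} and Lemma \ref{lem:N}, the map $E\to H^0(U;E)^{\geq0}$ is onto, and its kernel lies in filtration $<2p-2$. In particular $E^{\geq2p-2}$ injects into $E[x_1^{-1}]$. Every differential of \eqref{eq:ss} lands in this range, by Lemma \ref{lem:weight}. So \eqref{eq:ss} collapses, by Proposition \ref{prop:chart1}, and $\gr H=E$.

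Proposition \ref{prop:chart1} also shows that $(\rho_1,\rho_2)$ is a filtered map $H\to\BB\subset H[x_1^{-1}]$. Since $M\subset R[e^{-1}]\otimes\Lambda$, symbols of elements of $M$ lie in $\bar R[\bar e^{-1}]\otimes\Lambda$. Thus $\gr\BB\subset H^0(U;E)^{\geq0}$, and equality holds because $E$ maps onto the right side. We obtain an exact sequence
\begin{equation}\label{eq:ext}
0\to N\to E/I_n\to\gr\BB\to0 .
\end{equation}
Here $N^2=0$, since $E$ acts on $H^1(U;E)$ through $H^0(U;E)$.

It follows that $H\to\BB$ is onto and restricts to an isomorphism $F^{2p-2}H\cong F^{2p-2}\BB$. Hence
\[H\cong H/F^{2p-2}H\times_{\BB/F^{2p-2}\BB}\BB .\]
By Lemma \ref{lem:weight}, $H/F^{2p-2}H=E^<$.
\end{proof}

\begin{rem}\label{rem:alg}
The subgroups $A_r$ are defined over $\Qq$, with $\Gamma_r=(\Zz/p\times\mu_p)^r$. So $H\to\BB$ preserves the $\Zz/(p-1)$-grading, where $a_j,\xi_j$ have weight $0$ and $b_j,\eta_j,t_i$ have weight $1$. This grading identifies $\BB/F^{2p-2}\BB$ with the truncation of $\gr\BB$, and the map from $E^<$ is induced by $E\to\gr\BB$. The two components of the latter are the algebraic maps $E\to E_{(p,n-p)}[x_1^{-1}]$ and $E\to E[\bar e^{-1}]$. Their targets are identified using the explicit polynomials of Lemma \ref{lem:chern}.
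\end{rem}

We can now justify the list \eqref{eq:gens}. Reducing \eqref{eq:pf} and the relation of $R$ modulo $x_1$ shows that $x_2\cdot x_1\chi$ is divisible by $x_1$. So $\chi\in M$. The symbol of $\chi$ is $\chi_0-d_3(x_1x_2)^{p-1}\bar\omega$, and that of $\omega^2$ is $2\la_0\kappa$. By Lemma \ref{lem:N} and the relations $x_i\kappa=-\la_i\bar\omega$, the symbols of \eqref{eq:gens} generate $\gr\BB_2=H^0(U;\MM)^{\geq0}$. Hence these elements generate $\BB_2$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:split}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
The collapse of \eqref{eq:ss} shows that $H\to L_n$ is onto. By \eqref{eq:ext}, $I_n$ is an ideal of $E^<$ that maps to zero in $\gr\BB$. So $(I_n,0)$ is an ideal in the fibre product of Theorem \ref{thm:square}, and
\begin{equation}\label{eq:fp}
H=L_n\times_{L_n/I_n}H/I_n,\qquad H/I_n=(E^</I_n)\times_{\BB/F^{2p-2}\BB}\BB .
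\end{equation}
The extension now follows from \eqref{eq:ext}, and the action on $N$ from Lemma \ref{lem:N}.
\end{proof}

For part (2) we split \eqref{eq:ext}. We first lift the ideal $Q\otimes I_l$, and then the quotient $\gr\BB_2$. Put $T=L_{(1,l-1)}$. Let $\partial:S_{(2,l-2)}\to S_{(1,l-1)}$ be the inclusion into $S_{(1,1,l-2)}$ followed by $\pi_!$.

\begin{lem}\label{lem:T0}
There is a graded $L_l$-submodule $T_0\subset T$ such that $\pi_!T_0=I_l$ and $T_0\cap\ker\pi_!=\partial L_{(2,l-2)}$.
\end{lem}

\begin{proof}
In this proof we omit primes. Division by $t_1-t_2$ identifies $\Lambda^2_{S_l}S_{(1,l-1)}$ with $S_{(2,l-2)}$, and then $\pm\partial$ is the Koszul differential of $\pi_!$. So the sequence
\[S_{(2,l-2)}\xrightarrow{\ \partial\ }S_{(1,l-1)}\xrightarrow{\ \pi_!\ }S_l\to0\]
is exact. Apply the right exact functor $Y\mapsto Y^\circ/\nabla_0Y^\circ$ of Lemma \ref{lem:toda}, with $r=1$. The first two modules have no higher cohomology, so for them $Y^\circ$ is $\nabla_0$-free, and $\nabla_0^{p-1}$ identifies the result with the invariants. With $W=S_l^\circ$ we obtain $T/\partial L_{(2,l-2)}\cong W/\nabla_0W$. It therefore suffices to split the sequence of $L_l$-modules
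\[
0\to K\to W/\nabla_0W\xrightarrow{\nabla_0^{p-1}}I_l\to0 .
\]
The kernel $K$ is an odd Tate cohomology group. By Theorem \ref{thm:pm} it is $k[h,z]\{\la_0,\la_1\}$.

Put $a=\eta^{p-1}$. The substitution $t_{ij}\mapsto t_i+j\eta$ maps $S_l$ equivariantly to the ring $Y$ of symmetric polynomials over $k[a]$ in the $t_i^p-at_i$. The group $\Ga$ translates these variables by $u^p-au$. So $Y^\circ=k[a,\zeta_2,\dots,\zeta_m]$, where $\zeta_j$ is $g_j$ evaluated on them, and $\nabla_0$ acts trivially on $Y^\circ$. Also $\la_1=a\la_0$ in $H^1(\Ga;Y)$, since $u^p-au$ is a coboundary.

We obtain an $L_l$-linear map $W/\nabla_0W\to k[a,\zeta]$ that sends the two generators of $K$ to $1$ and $a$, up to scalars. The ring $L_l$ acts on the target through $k[h,z]$, with $h=a^p$ and $z_j=\zeta_j^p$. The elements $1$ and $a$ are part of a homogeneous basis over this ring. Projecting onto their span gives a retraction onto $K$.
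\end{proof}

\begin{lem}\label{lem:J}
There is an $E$-submodule $\JJ\subset\hat E$ that maps isomorphically onto $P\otimes I_l\subset H^0(U;E)$. The quotient $\hat E'=\hat E/\JJ$ is a module over the ring $E'=\hat E'^{\geq0}=(E/I_n)/\JJ^{\geq0}$.
\end{lem}

\begin{proof}
Let $\bn$ be $(p,n-p)$ or $(p,p,n-2p)$. By Lemma \ref{lem:toda}, $x_2$ is a multiple of $x_1$ in $E_\bn$. So $\hat E(S_\bn)=E_\bn[x_1^{-1}]=P\otimes L_{\bn/p}$. The Gysin map thus gives an $E$-linear map
\[G:P\otimes T\to\hat E .\]
Its image is killed by $\bar e$. By Lemma \ref{lem:chern}(b), its composite to $H^0(U;E)$ is $\pm1\otimes\pi_!$, with values in $P\otimes I_l$.

Now take $\bn=(p,p,n-2p)$. Exchanging $V_1$ and $V_2$ acts $P$-linearly on $P\otimes L_{(1,1,l-2)}$, by exchanging $t_1$ and $t_2$. It changes the sign of $\pi_!:S_\bn\to S_n$, because $\dim V_1^*\otimes V_2=p^2$ is odd. Hence this Gysin map kills $P\otimes L_{(2,l-2)}$. It factors through $G$, so Lemma \ref{lem:chern}(b) gives $G(P\otimes\partial L_{(2,l-2)})=0$.

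Put $\JJ=G(P\otimes T_0)$. It is a submodule, since $E$ acts on $P\otimes T$ through $P\otimes L_l$. By Lemma \ref{lem:T0} it maps isomorphically onto $P\otimes I_l$. The projection formula gives $I_n\hat E=0$ and $\JJ^{\geq0}\hat E\subset\JJ$, which proves the last claim.
\end{proof}

\begin{lem}\label{lem:section}
If $p\geq5$, then $E'\to\gr\BB_2$ has a bigraded multiplicative section.
\end{lem}

\begin{proof}
We have an exact sequence $0\to\NN\to\hat E'\to H^0(U;\MM)\to0$ with $\NN^{\geq2p-2}=0$. The defining relation of $\bar R$ has filtration $2p$, so it holds in $E'$. This gives a ring map $\bar R\otimes\Lambda\to E'$.

The module $\NN$ is divisible by $\bar e$, being a quotient of $\MM[(x_1\bar e)^{-1}][-1]$. So we can choose homogeneous lifts $\tilde\omega,\tilde\kappa\in\hat E'$ of $\bar\omega,\kappa$ with
\[\bar e\,\tilde\omega=-\bar\Theta,\qquad\bar e\,\tilde\kappa=\la_1\la_2\la_3 .\]
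The resulting lifts of the $\epsilon_i$ satisfy $\sum x_i\epsilon_i=0$. We therefore get an $\bar R\otimes\Lambda[\la_0]$-linear lift of $\MM$. Let $\Sigma$ be the sum of its image and $\hat E'^{\geq2p-2}$. By Lemma \ref{lem:N}, $\Sigma$ is a complement to $\NN$. We show that $\Sigma^{\geq0}$ is a subring.

Let $1\le i\le3$, and let $\mu,\nu$ be monomials of degree $p-1$ in $x_1,x_2,x_3$. The following elements lie in $\NN$:
\begin{equation}\label{eq:errors}
\la_i\tilde\omega+x_i\tilde\kappa,\quad\la_i\tilde\kappa,\quad(\mu\tilde\omega)(\nu\tilde\omega),\quad(\mu\tilde\omega)(\nu\la_0\tilde\kappa),\quad(\mu\la_0\tilde\kappa)(\nu\la_0\tilde\kappa).
\end{equation}
We claim that they vanish. All weights in $\NN$ are $0$ or $1$ modulo $p$. The last element has weight $2$ modulo $p$, so it is zero.

The other four have filtration $\geq2-2p$ and weight at most $2p^4-2p^3+2p+1$. A monomial of $\NN$ of filtration $\geq2-2p$ involves a fraction $x_3^c/x_1^ax_2^b$ with $a+b\le c+p+1$. If it also involves some $z_j$, its weight is at least $2p^4-p^3-p^2$, which is too large. So only monomials without $z$ can occur.

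Define the \emph{type} of an element to be $2w-s$ modulo $2p-2$. The elements $x_i,d_2,d_3$ have type $0$. The elements $\la_i$, $\epsilon_i$, $\bar\omega$, $\kappa$ have types $1,2,2,3$, and the shift $[-1]$ lowers the type by one. Thus monomials of $\NN$ without $z$ have types $-1,0,1,2,3$. Since $2p-2\geq8$, these residues are distinct and differ from $4$ and $6$. Type $3$ occurs only in the summand of $\la_0\kappa$, where the weight is $1$ modulo $p$. The first four elements of \eqref{eq:errors} have types $3,4,4,6$, and the first has weight divisible by $p$. So all of them vanish.

The vanishing of the first two shows that $\Sigma$ is an $\bar R\otimes\Lambda$-submodule. The submodule $\Sigma^{\geq0}$ is generated by $1$, the $\mu\tilde\omega$, the $\mu\la_0\tilde\kappa$ and the ideal $E'^{\geq2p-2}$. The vanishing of the last three elements shows that it is closed under products.
\end{proof}

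\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Since $\JJ\cap N=0$, Lemmas \ref{lem:J} and \ref{lem:section} give bigraded ring isomorphisms
\[
E/I_n\cong\gr\BB\times_{\gr\BB_2}E'\cong\gr\BB\ltimes N .
\]
In filtration $0$ this is the isomorphism $L_n/I_n\cong\gr^0\BB\ltimes N^0$ announced in the introduction. As $N$ lies in filtration $<2p-2$, truncation gives $E^</I_n\cong(\BB/F^{2p-2}\BB)\ltimes N$. Substituting this into \eqref{eq:fp} yields $H/I_n\cong\BB\ltimes N$, and the formula follows.
\end{proof}

Finally, the products in $H$ cannot be read off from the spectral sequence alone. This contrasts with Theorem \ref{thm:pm}.

\begin{cor}\label{cor:noniso}
Let $p$ be odd and let $n=p^2m$ with $p\nmid m$. Then $H^*(BPU(n);k)$ and $E_n$ are not isomorphic as graded rings.
\end{cor}

\begin{proof}
In either ring, $I_n$ annihilates the elements of positive filtration. So the localization at a minimal prime not containing $I_n$ is a field. The other minimal primes come from $Q\otimes L_l$ and from $\BB_2$ or $\gr\BB_2$. By Proposition \ref{prop:chart1}, the localizations there have lengths $4$ and $16$. The images of $H$ and $E$ in the localization of length $16$ are $\BB_2$ and $\gr\BB_2$. An isomorphism $H\cong E$ would therefore give $\BB_2\cong\gr\BB_2$.

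The fraction $\kappa$ has total degree $1$. It is multiplied into $\gr\BB_2$ by $x_1^p$ and $x_2^p$, which generate an ideal of height two. So $\BB_2$ would have a nonzero fraction of degree $1$ with the same property. After passing to $p$th powers, its two denominators lie in $R$, and they are coprime in $k[\xi_1,\eta_1,\xi_2,\eta_2,z]$. The fraction would then be a nonzero $Sp_4(k)$-invariant in $H^1(B\Gamma_2)$, and there is none.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ben} D.~J. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge Univ. Press, 1993.

\bibitem{CG} D. Crowley and X. Gu, \emph{On $H^*(BPU_n;\mathbb Z)$ and Weyl group invariants}, arXiv:2103.03523.

\bibitem{Fan1} F. Fan, \emph{A formula for the mod $p$ cohomology of $BPU(p)$}, arXiv:2503.23399.

\bibitem{Fan2} F. Fan, \emph{Counterexamples to a conjecture of Adams}, arXiv:2501.07797.

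\bibitem{Gre} J.~P.~C. Greenlees, \emph{Commutative algebra in group cohomology}, J. Pure Appl. Algebra \textbf{98} (1995), 151--162.

\bibitem{Gu1} X. Gu, \emph{On the cohomology of the classifying spaces of projective unitary groups}, arXiv:1612.00506.

\bibitem{Gu2} X. Gu, \emph{The cohomology of $BPU(p^m)$ and invariant polynomials}, arXiv:2306.17599.

\bibitem{HS} J. Hartmann and A.~V. Shepler, \emph{Reflection groups and differential forms}, Math. Res. Lett. \textbf{14} (2007), 955--971.

\bibitem{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem{KY} M. Kameko and N. Yagita, \emph{The Brown--Peterson cohomology of the classifying spaces of the projective unitary groups $PU(p)$ and exceptional Lie groups}, Trans. Amer. Math. Soc. \textbf{360} (2008), 2265--2284.

\bibitem{KM} A. Kono and M. Mimura, \emph{On the cohomology of the classifying spaces of $PSU(4n+2)$ and $PO(4n+2)$}, Publ. Res. Inst. Math. Sci. \textbf{10} (1975), 691--720.

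\bibitem{KS} D. Kubrak and F. Scavia, \emph{Eilenberg--Moore spectral sequence and Hodge cohomology of classifying stacks}, arXiv:2208.13551.

\bibitem{Sul} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. (2) \textbf{100} (1974), 1--79.

\bibitem{Tod} H. Toda, \emph{Cohomology of classifying spaces}, Homotopy theory and related topics (Kyoto, 1984), Adv. Stud. Pure Math. 9, North-Holland, 1987, 75--108.

\bibitem{Tro} A. Troesch, \emph{Une r\'esolution injective des puissances sym\'etriques tordues}, Ann. Inst. Fourier \textbf{55} (2005), 1587--1634.

\bibitem{VV} A. Vavpeti\v c and A. Viruel, \emph{On the mod $p$ cohomology of $BPU(p)$}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4517--4532.

\bibitem{Vis} A. Vistoli, \emph{On the cohomology and the Chow ring of the classifying space of $PGL_p$}, J. Reine Angew. Math. \textbf{610} (2007), 181--227.

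\end{thebibliography}

\end{document}
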